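\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ram}{\operatorname{Ram}}

\title{Double Zeros and Totally Geodesic Submanifolds of Teichm\"uller Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jia's theorem that a complex totally geodesic submanifold of $\T_{g,n}$ of dimension at least three is a covering construction. The new step compares the periods around double zeros of a quadratic differential under a single affine deformation.
\end{abstract}

\maketitle

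\section{Introduction}

Write $\T_{g,n}=\T(S_X,D)$ for the Teichm\"uller space of a closed surface $S_X$ of genus $g$ with a set $D$ of $n$ marked points. We call a connected complex submanifold \emph{totally geodesic} when it contains the Teichm\"uller disc through each pair of its points.

Branched covers supply examples. Suppose that $h:S_X\to S_Y$ is a finite branched cover with ramification points $\Ram(h)$, and that $h^{-1}(B)=D\cup\Ram(h)$. Pulling back complex structures gives a map
\[
f_h:\T(S_Y,B)\to\T(S_X,D)
\]
with totally geodesic image, called a \emph{covering construction}. In dimension two there are other examples \cite{MMW,EMMW}. Arana-Herrera and Wright asked whether covering constructions account for everything in higher dimensions \cite[Question~10.1]{AHW}, and Jia proved that they do \cite[Theorem~1.1]{Jia}. The purpose of this paper is to give a simpler proof.

\begin{theorem}[Jia]\label{thm:main}
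Let $N\subset\T(S_X,D)$ be a connected complex totally geodesic submanifold with $\dim_\C N\ge3$. Then there are a marked surface $(S_Y,B)$ and a finite orientation-preserving branched cover $h:S_X\to S_Y$ with
\[
h^{-1}(B)=D\cup\Ram(h)\qquad\text{and}\qquad N=f_h\bigl(\T(S_Y,B)\bigr).
\]
\end{theorem}

For $X\in N$, let $Q_XN$ consist of zero and the quadratic differentials on $X$ that generate Teichm\"uller discs in $N$. These discs sweep out $N$, so it is enough to identify $Q_XN$ at one point.

\begin{theorem}\label{thm:reconstruction}
Let $N$ be as in Theorem~\ref{thm:main}. For almost every $X\in N$ there are a nonconstant holomorphic map $h:X\to Y$ to a compact Riemann surface and a finite set $B\subset Y$ with
\[
h^{-1}(B)=D\cup\Ram(h)\qquad\text{and}\qquad Q_XN=h^*Q(Y,B).
\]
\end{theorem}

\subsection{Idea of the proof}

As in \cite{Jia}, we take $h:X\to Y$ to be the map onto the normalized image of the linear system $Q_XN$. Ratios of elements of $Q_XN$ descend to $Y$ by construction. The difficulty is to make the differentials themselves descend.

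Let $\sigma$ be a local map from one sheet of $h$ to another. Then $\sigma^*q=cq$ for a function $c$ that does not depend on $q\in Q_XN$. If $q$ has a double zero at a general point $x$, it also has one at $\sigma(x)$. Perturbing $q$ splits both zeros, and the periods of $\sqrt q$ around the two resulting pairs have limiting ratio $\sqrt{c(x)}$. An affine deformation applies the same real-linear map to both periods, and their ratio must still have a limit. This forces $\sqrt{c(x)}$ to be real. Summing over the sheets, we find that the meromorphic function $h^*h_*q/q$ is positive almost everywhere. It is therefore constant, and $q$ is a pullback.

A double zero on $Y$ then shows that the trace $h_*$ kills the conormal space of $N$, and Riemann--Roch locates the marked points.

\smallskip
\noindent\textbf{The role of the dimension.}
The hypothesis $\dim N\ge3$ says that the image of the linear system is not a line. This provides a differential with a double zero at a general point, and it bounds the degree of $h$. In dimension two the only candidates for moving double zeros are the finitely many ramification points of $h$, and the argument cannot begin.

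\subsection{Related work}

The one result on totally geodesic submanifolds that we quote is the theorem of Benirschke and Serv\'an that the spaces $Q_XN$ form a holomorphic vector bundle \cite{BS}. It rests on work of Wright \cite{Wright} and Filip \cite{Filip}, holds in every dimension, and is also the starting point of \cite{Jia}. The linear system $Q_XN$ was studied by Benirschke \cite{Ben}.

From \cite{Jia} we take the quotient map, the bound on its degree, the order of the three reconstruction steps, and the passage from Theorem~\ref{thm:reconstruction} to Theorem~\ref{thm:main}. No result of that paper is assumed. Descent is proved there by describing a norm-one projection through Fourier analysis, producing a character of the deck group of the Galois closure, with a separate argument for conics, and deforming the Galois closure to show that the character is trivial. The last step needs simultaneous normalization and topological triviality of the family of covers. Here all of this is replaced by the comparison of two periods and an application of Sard's theorem.

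Our two preliminary lemmas have antecedents. Lemma~\ref{lem:real} is a boundary version of the observation, attributed to Kontsevich, that complex analytic $GL_2^+(\R)$-invariant loci have real linear equations in period coordinates; see \cite{Moller}. For proportionality of vanishing periods on such loci, see \cite{AW,BDG}. Lemma~\ref{lem:unique} is a variant of the generically injective case of \cite[Lemma~2.6]{Jia}. We prove it by Royden's method of detecting zeros through the failure of smoothness of the $L^1$ norm \cite{Royden}.

\subsection{Organization of the paper}

Section~\ref{sec:background} fixes notation and proves the two lemmas. Theorem~\ref{thm:reconstruction} is proved in Section~\ref{sec:construction}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Background and preliminaries}\label{sec:background}

\subsection{Quadratic differentials and totally geodesic submanifolds}

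We refer to \cite{Hubbard} for basic Teichm\"uller theory. Surfaces are compact, and $D$ denotes the marked points on each $X\in\T_{g,n}$. The cotangent space at $X$ is
\[
Q(X,D)=H^0\bigl(X,K_X^{\otimes2}(D)\bigr),
\]
paired with Beltrami differentials by $\int_X\mu q$. For $q\ne0$ put $\mu_q=\bar q/|q|$. The Teichm\"uller disc of $q$ is $\{[t\mu_q]:|t|<1\}$. By Teichm\"uller's theorem, the discs through $X$ cover $\T_{g,n}$.

\begin{theorem}[{\cite[Proposition~3.1]{BS}}]\label{thm:bundle}
If $N\subset\T_{g,n}$ is totally geodesic of complex dimension $d$, then $QN=\bigcup_{X\in N}Q_XN$ is a holomorphic subbundle of rank $d$ of $T^*\T_{g,n}|_N$.
\end{theorem}

In particular, $QN$ is a complex manifold.

\subsection{Pullbacks and traces}

Let $h:X\to Y$ be holomorphic of degree $m\ge1$. The \emph{trace} $h_*q$ of a meromorphic quadratic differential is the sum of its pullbacks by the local inverses of $h$. It is meromorphic, and it is integrable if $q$ is. We have
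\begin{equation}\label{eq:trace}
h_*h^*\eta=m\eta,\qquad \mu_{h^*\eta}=h^*\mu_\eta,\qquad
\int_X(h^*\mu)\,q=\int_Y\mu\,h_*q .
\end{equation}
In local coordinates in which $h$ is $\zeta=z^k$,
\begin{equation}\label{eq:local}
h^*\frac{d\zeta^2}{\zeta}=k^2z^{k-2}dz^2,\qquad
h_*(z^j\,dz^2)=
\begin{cases}
\frac1k\,\zeta^{(j+2)/k-2}\,d\zeta^2&\text{if }k\mid j+2,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Thus the local trace of $z^jdz^2$ has at most a simple pole for $j\ge-1$, has exactly a simple pole for $j=k-2$, and is holomorphic for $j\ge k-1$.

\subsection{A lemma on vanishing periods}

Let $s_0=(X,q)\in QN$ with $q\neq0$. Take a closed curve $\gamma\subset X$ avoiding $D$ and the zeros of $q$, with a single-valued branch of $\sqrt q$ along it. The curve and the branch persist for all $s=(X_s,q_s)$ near $s_0$ in $QN$. They define a holomorphic function
\[
p(s)=\int_\gamma\sqrt{q_s},
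\]
which we call a \emph{period at $s_0$}.

Fix the real-linear map $A\zeta=\zeta+\frac12\bar\zeta$. Composing the flat charts $\int\sqrt{q_s}$ with $A$ gives a new pair $As$, and a Teichm\"uller map $F_s$ from $X_s$ to the new surface with Beltrami coefficient $\frac12\mu_{q_s}$. We use the standard facts that $s\mapsto As$ is a homeomorphism of the space of all nonzero quadratic differentials, and that $F_s$, as a map between fibers of the universal curve, depends continuously on $s$. They hold across strata, because $\mu_q$ varies continuously off the zeros and poles of $q$, and normalized solutions of the Beltrami equation are continuous under bounded almost everywhere convergence \cite{AB}. Since $s$ and $As$ generate the same Teichm\"uller disc, $A$ restricts to a homeomorphism of $QN$ minus its zero section.

Let $P$ be the period at $As_0$ defined by $F_{s_0}(\gamma)$ and the corresponding branch. For $s$ near $s_0$, the curve $F_s(\gamma)$ is uniformly close to $F_{s_0}(\gamma)$, so it computes $P(As)$. In flat charts $F_s$ is $A$, and hence
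\begin{equation}\label{eq:equivariant}
P(As)=A\bigl(p(s)\bigr).
\end{equation}

\begin{lemma}\label{lem:real}
Let $p_1,p_2$ be periods at $s_0$ with $p_1(s_0)=0$ and $p_1\not\equiv0$. If $\rho\in\C$ and $p_2(s)=(\rho+o(1))\,p_1(s)$ as $s\to s_0$ in $QN$, then $\rho$ is real.
\end{lemma}

\begin{proof}
Let $P_1,P_2$ be the corresponding periods at $As_0$. Since $\frac12|\zeta|\le|A\zeta|\le\frac32|\zeta|$, equation \eqref{eq:equivariant} shows that $P_1\not\equiv0$ and that $P_2/P_1$ is bounded near $As_0$, off the zeros of $P_1$. By the Riemann extension theorem on the manifold $QN$, this quotient has a limit $\rho'$ at $As_0$.

Fix $\lambda\in\C$ with $|\lambda|=1$. The nonconstant holomorphic function $p_1$ is open, so there is a sequence $s\to s_0$ along which $p_1(s)$ is a positive multiple of $\lambda$. Along this sequence, \eqref{eq:equivariant} gives $P_2(As)/P_1(As)\to A(\rho\lambda)/A(\lambda)$. Therefore
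\[
\rho\lambda+\tfrac12\bar\rho\bar\lambda=\rho'\lambda+\tfrac12\rho'\bar\lambda
\qquad\text{whenever }|\lambda|=1 .
\]
Comparing coefficients gives $\rho=\rho'=\bar\rho$.
\end{proof}

\subsection{A uniqueness lemma}

\begin{lemma}\label{lem:unique}
Let $U$ be a space of meromorphic quadratic differentials on a compact Riemann surface $Y$. Assume that $3\le\dim U<\infty$ and that the ratios of elements of $U$ generate the function field $\C(Y)$. If $\xi$ is an integrable meromorphic quadratic differential with $\int_Y\mu_\eta\,\xi=0$ for all nonzero $\eta\in U$, then $\xi=0$.
\end{lemma}

\begin{proof}
Fix $0\ne\eta_0\in U$ and put $\mathcal F=\{\eta/\eta_0:\eta\in U\}$. The finite complex measure $\Omega=\mu_{\eta_0}\xi$ has a smooth density off a finite set $\Sigma$. With $\kappa(\zeta)=\bar\zeta/|\zeta|$, the hypothesis reads
\begin{equation}\label{eq:orthogonal}
\int_Y\kappa(f)\,\Omega=0\qquad(0\ne f\in\mathcal F).
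\end{equation}

\textbf{A general tangent line.} We claim that for all but finitely many $y\in Y\setminus\Sigma$, some $f\in\mathcal F$ has a zero of order two at $y$, while its other zeros are simple and lie outside $\Sigma$. This is classical projective duality, and we include the argument.

Choose a nonconstant $a\in\mathcal F$. The extension $\C(Y)/\C(a)$ has finitely many proper intermediate fields, each meeting $\mathcal F$ in a proper subspace. So we can choose $b\in\mathcal F$ with $\C(a,b)=\C(Y)$ and $1,a,b$ linearly independent. Add to $\Sigma$ the poles of $a,b$ and the zeros of $da$, and set
\[
\alpha=db/da,\qquad \beta=b-\alpha a,\qquad f_y=b-\alpha(y)a-\beta(y).
\]
The function $\alpha$ is nonconstant, and $d\beta/d\alpha=-a$. Hence $a$ and $b$ lie in $\C(\alpha,\beta)$. Thus $(\alpha,\beta)$ maps $Y$ birationally onto a plane curve, which is not a line because $a$ is nonconstant.

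A point $y'\notin\Sigma$ is a multiple zero of $f_y$ exactly when $(\alpha,\beta)(y')=(\alpha,\beta)(y)$. For all but finitely many $y$, this happens only for $y'=y$. The order of that zero is two if $d\alpha(y)\neq0$, since $df_y=(\alpha-\alpha(y))\,da$. Finally, the vanishing of $f_y$ at a given point of $\Sigma$ confines $(\alpha,\beta)(y)$ to a line, which excludes finitely many more $y$. This proves the claim.

\textbf{The double zero.} Take $y$ and $f$ as in the claim. On a small coordinate disc $\Delta$ about $y$, write $f=z^2$ and $\Omega=\omega(z)\,|dz|^2$. For $t>0$ put
\[
\psi_t=\frac{\kappa(f+t)-\kappa(f)}{t}.
\]
Then $|\psi_t|\le2/|f|$, and $\int_Y\psi_t\,\Omega=0$ by \eqref{eq:orthogonal}. The function $1/|f|$ is integrable against $\Omega-\omega(0)\mathbf 1_\Delta|dz|^2$. Indeed, this measure has density $O(|z|)$ at $y$ and bounded density at the other zeros of $f$, which are simple. It follows that
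\[
\omega(0)\int_\Delta\psi_t\,|dz|^2\quad\text{is bounded as }t\to0 .
\]
On the other hand, $\operatorname{Re}\kappa(f+t)$ is the derivative of the convex function $t\mapsto|f+t|$. So $\operatorname{Re}\psi_t\ge0$, and almost everywhere on $\Delta$,
\[
\lim_{t\to0}\operatorname{Re}\psi_t=\frac{(\operatorname{Im}f)^2}{|f|^3}=\frac{\sin^2(2\arg z)}{|z|^2}.
\]
The limit is not integrable, so $\operatorname{Re}\int_\Delta\psi_t\,|dz|^2\to\infty$ by Fatou's lemma. Hence $\omega(0)=0$, that is, $\xi$ vanishes at $y$. As this holds for all but finitely many $y$, we have $\xi=0$.
\end{proof}

\section{Construction of the covering}\label{sec:construction}

From now on $N$ is totally geodesic of dimension $d\ge3$.

\subsection{The quotient surface}

For $X\in N$, the linear system $Q_XN$, with its fixed part removed, maps $X$ onto a nondegenerate curve $C\subset\mathbb P(Q_XN^\vee)\simeq\mathbb P^{d-1}$. This map factors through the normalization $Y$ of $C$ as
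\[
X\xrightarrow{\ h\ }Y\longrightarrow C .
\]
The ratios of elements of $Q_XN$ generate $h^*\C(Y)$. Put $m=\deg h$. Since $C$ is not a line,
\begin{equation}\label{eq:degree}
2m\le m\deg C\le\deg K_X^{\otimes2}(D)=4g-4+n .
\end{equation}

We need to know only a little about how $h$ varies with $X$. Let $\X$ be the open subset of the universal curve over $N$ consisting of the pairs $(X,x)$ with $x$ neither marked nor a common zero of $Q_XN$. It omits finitely many points of each fiber. By Theorem~\ref{thm:bundle}, evaluation of differentials defines a holomorphic map $\phi:\X\to\mathbb P(QN^\vee)$ over $N$. On each fiber it is the map to $C$ above.

\begin{lemma}\label{lem:sard}
Almost every $(X,x)\in\X$ has the following property. Whenever $\phi(X,x')=\phi(X,x)$, there is a holomorphic map $\sigma$ from a neighborhood of $(X,x)$ in $\X$ to $\X$ with $\sigma(X,x)=(X,x')$ and $\phi\circ\sigma=\phi$.
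\end{lemma}

\begin{proof}
The set $\{(e,e')\in\X\times\X:\phi(e)=\phi(e')\}$ is analytic, so it is a countable union of complex submanifolds. By Sard's theorem, almost every point of $\X$ is a regular value of the first projection on all of them. At each preimage of such a point, the projection has a local holomorphic section $e\mapsto(e,\sigma(e))$.
\end{proof}

By Fubini's theorem, almost every $X\in N$ is such that $(X,x)$ has this property for almost every $x\in X$. We fix such an $X$, with its map $h:X\to Y$, for the rest of the section.

\subsection{The quadratic differentials}

\begin{proposition}\label{prop:descent}
Every element of $Q_XN$ is the pullback of a meromorphic quadratic differential on $Y$.
\end{proposition}

\begin{proof}
Almost every $x\in X$ satisfies three conditions:
\begin{enumerate}
\item the fiber $h^{-1}(h(x))$ consists of $m$ distinct points, all in $\X$;
\item the conclusion of Lemma~\ref{lem:sard} holds at $(X,x)$;
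\item some $q_0\in Q_XN$ has a zero of order exactly two at $x$.
\end{enumerate}
For (3), note that where the Wronskian of a basis of $Q_XN$ is nonzero, all the vanishing orders $0,1,\dots,d-1$ occur.

Fix such an $x$. For each $x'$ in its fiber, let $\sigma$ be given by (2). It preserves the fibers of $\X\to N$, because $\phi$ is a map over $N$. On $X$ we have $h\circ\sigma=h$, because $Y\to C$ is generically injective. By (1), $\sigma$ is therefore locally biholomorphic on $X$, and so on nearby fibers too.

Choose a local holomorphic section $v$ of $QN$ that does not vanish at $(X,x)$, and put $c=\sigma^*v/v$. This is a nowhere vanishing holomorphic function near $(X,x)$ in $\X$. The identity $\phi\circ\sigma=\phi$ says that $\sigma$ preserves the ratios $q/v$. Hence
\begin{equation}\label{eq:multiplier}
\sigma^*q=c\,q\qquad\text{for all $q\in Q_{X'}N$ and all $X'\in N$ near $X$.}
\end{equation}

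We claim that $c(X,x)>0$. Let $s_0=(X,q_0)$, and let $z$ be a holomorphic fiber coordinate near $(X,x)$ that vanishes at that point. By the Weierstrass preparation theorem, for $s$ near $s_0$ in $QN$ we can write
\[
q_s=u(s,z)^2\bigl((z-z_0(s))^2-\delta(s)\bigr)\,dz^2 ,
\]
where $u,z_0,\delta$ are holomorphic, $u$ is nowhere zero, and $z_0(s_0)=\delta(s_0)=0$. We have $\delta\not\equiv0$, since for small $\varepsilon\ne0$ the differential $q_0+\varepsilon v$ on $X$ has two simple zeros near $x$. On a fixed small circle $\gamma=\{|z|=r\}$,
\[
\sqrt{q_s}=u\cdot\Bigl(z-z_0-\frac{\delta}{2(z-z_0)}+O(|\delta|^2)\Bigr)\,dz .
\]
Choose a holomorphic square root of $c$. By \eqref{eq:multiplier} and the residue theorem, the periods along $\gamma$ and $\sigma(\gamma)$ are
\begin{align*}
p_1(s)&=\int_\gamma\sqrt{q_s}=-\pi i\,u(s,z_0)\,\delta+O(|\delta|^2),\\
p_2(s)&=\int_\gamma\sqrt c\,\sqrt{q_s}=-\pi i\,\sqrt{c(X_s,z_0)}\;u(s,z_0)\,\delta+O(|\delta|^2).
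\end{align*}
Lemma~\ref{lem:real} applies with $\rho=\sqrt{c(X,x)}$. So this nonzero number is real, which proves the claim.

Now let $0\ne q\in Q_XN$. Near $x$, the differential $h^*h_*q$ is the sum of $\sigma^*q$ over the $m$ choices of $x'$. By \eqref{eq:multiplier} and the claim, the meromorphic function $h^*h_*q/q$ takes a positive real value at $x$. This holds for almost every $x\in X$, so by the open mapping theorem the function is a positive constant. Thus $q$ is a constant multiple of $h^*h_*q$.
\end{proof}

We may now write $Q_XN=h^*U$, where $U$ is a $d$-dimensional space of meromorphic quadratic differentials on $Y$. The ratios of its elements generate $\C(Y)$.

\begin{proposition}\label{prop:trace}
We have $h_*Q(X,D)=U$.
\end{proposition}

\begin{proof}
Let $W\subset Q(X,D)$ be the annihilator of $T_XN$, which has codimension $d$. If $0\neq\eta\in U$, then the Teichm\"uller disc of $h^*\eta$ lies in $N$, so $[\mu_{h^*\eta}]\in T_XN$. For $w\in W$, \eqref{eq:trace} gives
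\[
\int_Y\mu_\eta\,h_*w=\int_X\mu_{h^*\eta}\,w=0 .
\]
By Lemma~\ref{lem:unique}, $h_*w=0$. Hence $h_*Q(X,D)$ has dimension at most $d$. It contains the $d$-dimensional space $h_*h^*U=U$.
\end{proof}

\subsection{The marked points}

\begin{proposition}\label{prop:marked}
Let $B=h\bigl(D\cup\Ram(h)\bigr)$. Then $h^{-1}(B)=D\cup\Ram(h)$ and $U=Q(Y,B)$.
\end{proposition}

\begin{proof}
If the first equality fails, some fiber $h^{-1}(y)$ contains both a point $x_0\in D\cup\Ram(h)$ and a point $x_1\notin D\cup\Ram(h)$. Let $L=K_X^{\otimes2}(D)$, and let $E=h^*(y)-x_1$, an effective divisor of degree $m-1$. By \eqref{eq:degree},
\[
\deg L(-E)=4g-4+n-(m-1)\ge 2g-1+\tfrac n2>2g-2 .
\]
So $H^1(X,L(-E))=0$, and a global section of $L$ can be prescribed modulo $L(-E)$ at the points of $E$.

Fix a coordinate $\zeta$ centered at $y$, and write $h$ as $\zeta=z^k$ at $x_0$. Then $z^{k-2}dz^2$ is a local section of $L$, since $k\ge2$ or $x_0\in D$. Choose $q\in Q(X,D)$ congruent to it at $x_0$, and congruent to zero at the other points of $E$. At any point of $h^{-1}(y)$ of local degree $\ell$, including $x_1$, a section of $L(-E)$ has order at least $\ell-1$ as a quadratic differential. Its local trace is holomorphic by \eqref{eq:local}. Hence $h_*q$ has the same polar part at $y$ as the local trace of $z^{k-2}dz^2$, namely a simple pole. Then $h^*h_*q$ has a pole at the unmarked point $x_1$. This contradicts Proposition~\ref{prop:trace}, by which $h^*h_*q\in Q_XN\subset Q(X,D)$.

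With the first equality established, \eqref{eq:local} gives $h^*Q(Y,B)\subset Q(X,D)$ and $h_*Q(X,D)\subset Q(Y,B)$. As $h_*h^*=m$, it follows that $Q(Y,B)=h_*Q(X,D)=U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reconstruction}]
Almost every $X\in N$ is admissible in the choice made after Lemma~\ref{lem:sard}. For such $X$, Propositions~\ref{prop:descent} and~\ref{prop:marked} give $h^{-1}(B)=D\cup\Ram(h)$ and $Q_XN=h^*U=h^*Q(Y,B)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}
Take $X$, $h:X\to Y$ and $B$ from Theorem~\ref{thm:reconstruction}. Use the marking of $X$ to regard $h$ as a topological branched cover $S_X\to S_Y$. With $Y$ and $X$ as base points, $f_h$ is the map $[\mu]\mapsto[h^*\mu]$. By \eqref{eq:trace}, it carries the Teichm\"uller disc of each nonzero $\eta\in Q(Y,B)$ onto the Teichm\"uller disc of $h^*\eta$. The discs of the first kind cover $\T(S_Y,B)$. Those of the second kind are exactly the discs generated by $Q_XN$, and their union is $N$ because $N$ is totally geodesic. Hence $N=f_h\bigl(\T(S_Y,B)\bigr)$.
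\end{proof}

\begin{remark}
It follows that the conclusion of Theorem~\ref{thm:reconstruction} holds at every point $X'=f_h(Y')$ of $N$. Indeed, $Q_{X'}N$ contains the pullback of $Q(Y',B)$, and both spaces have dimension $d$. This also recovers \cite[Theorem~1.3]{Jia}.
\end{remark}

\end{document}
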